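\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{eg}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bD}{\mathbf D}
\newcommand{\DD}{\mathbb D}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
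\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fF}{\mathfrak F}
\newcommand{\uO}{\underline{\Omega}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\MHM}{\mathrm{MHM}}
\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title[Relative Du Bois complexes of arbitrary morphisms]
{Relative Du Bois complexes of arbitrary morphisms and their base-change locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a filtered relative Du Bois complex to every morphism of complex
varieties and every complex of mixed Hodge modules on its source. Its graded
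pieces, tensored with derived forms from the base, filter the absolute
complexes. This removes both the factorization hypothesis and the smoothness
of the base from a theorem of Dirks.

Over a smooth base, we determine exactly where the relative complexes of
degree at most $m$ commute with restriction to fibers. The locus of failure
is the Zariski closure of the set of points at which a Milnor fiber, taken
along some curve in the base, has reduced cohomology of Hodge degree at most $m$.
\end{abstract}

\maketitle

\section{Introduction}

The relative forms of a smooth family $f\colon X\to B$ over a smooth complex
variety have two basic properties. First, $\Omega_X^p$ is a successive
extension of the sheaves $\Omega^{p-j}_{X/B}\otimes f^*\Omega_B^j$. Second,
$\Omega^p_{X/B}$ restricts to $\Omega^p_{X_b}$ on each fiber. We show that the
analogue of the first property for Du Bois complexes holds for every morphism.
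When $B$ is smooth, we find exactly where the analogue of the second holds.

Relative Du Bois complexes over a smooth base were introduced by Kov\'acs
\cite{Kov96,Kov97}. Over a curve, Kov\'acs and Taji \cite{KT} assembled them
into a filtered complex, and Ning \cite{Nin} defined a second, ``right'' version.
Dirks \cite{Dir} gave a construction by mixed Hodge modules for
\emph{smooth-factorizable} morphisms: $B$ is smooth, and $X$ has a closed
embedding over $B$ into $B\times Y$ with $Y$ smooth. His main theorem
\cite[Thm.~A]{Dir} gives compatible filtrations on the Du Bois and
intersection Du Bois complexes of $X$. Kassabova and Ning \cite{KN} then
extended Ning's complexes to all morphisms with smooth target, and obtained a
functorial filtration in the case of constant coefficients.

We allow any morphism, any base and any coefficients. For
$M\in D^b\MHM(X)$, put
\[
\uO^p_X(M)=\Gr^F_{-p}\DR_X(M)[p].
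\]
This is $\uO_X^p$ for $M=\Q_X^H$, and ${\rm I}\uO^p_X$ for
$M=\IC_X^H[-\dim X]$. We use the same abbreviations for the relative
complexes below. Let $\LL_B^j$ be the $j$th derived exterior power of the
cotangent complex of $B$; it is $\Omega_B^j$ if $B$ is smooth.

\begin{ithm}\label{thmA}
Let $f\colon X\to B$ be any morphism of varieties and let $M\in D^b\MHM(X)$.
There is a filtered complex $(\uO^\bullet_{X/B}(M),F)$, with
$\uO^p_{X/B}(M):=\Gr_F^p\uO^\bullet_{X/B}(M)[p]$ in $D^-_{\rm coh}(\cO_X)$,
having the following properties.
\begin{enumerate}
\item Each $\uO_X^p(M)$ has a finite filtration
$\dots\to G_{-1}\to G_0=\uO^p_X(M)$ with
\[
\Gr^G_{-j}\uO^p_X(M)\simeq \uO^{p-j}_{X/B}(M)\otimes^L_{\cO_X}Lf^*\LL_B^j .
\]
These data are natural in $M$. In particular,
$\uO_X^p\to{\rm I}\uO_X^p$ is $G$-filtered.
\item For a morphism $g\colon X'\to X$ lying over a morphism $B'\to B$, there
is a functorial pullback $\uO^\bullet_{X/B}\to Rg_*\uO^\bullet_{X'/B'}$, and
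$\uO^p_X\to Rg_*\uO^p_{X'}$ is $G$-filtered.
\item If $B$ is smooth, then $\uO^p_{X/B}(M)$ is bounded, $G_{-\dim B-1}=0$,
and $\uO^\bullet_{X/B}(M)$ is represented by a complex of $f^{-1}\cO_B$-modules
with an integrable connection satisfying Griffiths transversality. If $f$ is
also smooth, then $\uO^\bullet_{X/B}\simeq\Omega^\bullet_{X/B}$.
\end{enumerate}
\end{ithm}

Our objects extend the earlier ones. Write $\uO^{p,+}_{X/B}$ for the complexes
of \cite{Nin,KN} and $\uO^{p,-}_{X/B}$ for those of Kov\'acs.

\begin{ithm}\label{thmB}
Let $B$ be smooth of dimension $r$.
\begin{enumerate}
\item If $f$ is smooth-factorizable, then $\uO^p_{X/B}$ and
${\rm I}\uO^p_{X/B}$ are the complexes of \cite{Dir}.
\item For every $f$, we have $\uO^p_{X/B}\simeq\uO^{p,+}_{X/B}$.
\item If $\iota\colon X\hookrightarrow B\times Y$ is a smooth factorization, then
\[
\uO^{p,-}_{X/B}\simeq
\Gr^F_{-p-r}\DR_{B\times Y/B}(\iota_*\Q_X^H)[p+r]\otimes f^*\omega_B^{-1}.
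\]
\end{enumerate}
\end{ithm}

So Theorem~\ref{thmA} contains \cite[Thm.~A]{Dir}, and the two theorems answer
the four questions in \cite[\S5]{Dir}. Forthcoming work on the comparisons (2)
and (3) is announced in \cite[\S1]{KN}, and we claim no priority for them.

We turn to base change, with $B$ smooth. For a morphism $B'\to B$ of smooth
varieties, let $M_{B'}$ be the pullback of $M$ to $X_{B'}=X\times_BB'$. We
construct morphisms
\[
\beta^p_{B'}\colon \uO^p_{X/B}(M)\otimes^L_{\cO_B}\cO_{B'}
\longrightarrow\uO^p_{X_{B'}/B'}(M_{B'}).
\]
For $f$ flat, $M=\Q_X^H$ and $B'=\{b\}$, this reads
$Li_b^*\uO^p_{X/B}\to\uO^p_{X_b}$. The problem of deciding when base change
holds goes back to \cite[\S5]{KT}. It is known to hold for general fibers
(\cite{JK}, \cite[Thm.~B]{Dir}). In degrees $p\le m$ it holds for symbolically
$m$-Du Bois fibers of flat projective families \cite[Thm.~C]{Dir}, and for
strict $m$-Du Bois fibers of flat families \cite{Nin,KN}. Ning also proves a
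converse when $X$ is smooth and $B$ is a curve.

We give a necessary and sufficient condition, with no hypothesis on $X$ or $f$.
For $m\in\Z$, consider two sets of points $x\in X$.
\begin{itemize}
\item $x\in\Sigma_m$ if $\beta^p_{\{f(x)\}}$ fails to be a quasi-isomorphism
at $x$ for some $p\le m$.
\item $x\in\Phi_m$ if there are a smooth curve $C\to B$ and a point $c\in C$
over $f(x)$, with local parameter $s$, such that
$\Gr_F^pH^*(\phi_sM_C)_{(x,c)}\ne0$ for some $p\le m$.
\end{itemize}
For $M=\Q_X^H$, the group $H^*(\phi_sM_C)_{(x,c)}$ is the reduced cohomology
of the Milnor fiber of $X_C\to C$ at $(x,c)$.

\begin{ithm}\label{thmC}
Let $f\colon X\to B$ be any morphism to a smooth variety, and let
$M\in D^b\MHM(X)$. Then
\[
\Sigma_m=\overline{\Phi_m}\qquad\text{(Zariski closure)}.
\]
Moreover, for every morphism $B'\to B$ from a smooth variety and every
$p\le m$, the map $\beta^p_{B'}$ is a quasi-isomorphism over
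$X\smallsetminus\Sigma_m$.
\end{ithm}

Thus base change in degrees $\le m$ is an open condition on $X$, and it holds
for a family if and only if it holds for every one-parameter family pulled back
from it. The complexes $\uO^p_{X/B}$ satisfy base change in all degrees exactly
when all these Milnor fibers are $\Q$-acyclic. Corollary~\ref{cor-flag} gives an
equivalent test involving only $\dim B$ vanishing cycle complexes.
Example~\ref{eg-cone} shows that the closure is needed, and that the fibers
need not be Du Bois.

\begin{icor}\label{corD}
Let $B$ be smooth and connected, and take $M=\Q_X^H$.
\begin{enumerate}
\item If $f$ is proper and $\Sigma_m\cap X_{b_0}=\emptyset$, then near $b_0$
the sheaves $R^qf_*\uO^p_{X/B}$ with $p\le m$ are locally free, with fibers
$H^q(X_b,\uO^p_{X_b})$.
\item Let $f$ be flat and projective, of pure relative dimension, with local
complete intersection fibers. Then $\Sigma_m=\emptyset$ if and only if the
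Hilbert polynomials $\chi(X_b,\uO^p_{X_b}(n))$ with $p\le m$ are independent
of $b$.
\end{enumerate}
\end{icor}

The construction is a filtered form of Grothendieck's linearization of
differential operators \cite{BO}, combined with Illusie's simplicial
resolutions \cite{Ill}. Several ideas in the proof of Theorem~\ref{thmC} are
also borrowed. The sufficiency of the $V$-filtration condition in
Proposition~\ref{prop-div} is due to Dirks. The combination of an injectivity
statement with Nakayama's lemma follows Kov\'acs and Schwede \cite{KSch}, and the
openness argument is modeled on semicontinuity for Hodge ideals \cite{MP}.
The reduction to curves uses Sabbah's flattening of relative conormal spaces
\cite{Sab} and Beilinson's logarithmic local systems \cite{Bei}. It is a
Hodge-theoretic counterpart of the valuative criterion for local acyclicity
in \cite{HS}.

\medskip\noindent\textbf{Conventions.}
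A variety is a separated scheme of finite type over $\CC$, possibly
nonreduced, and equidimensional when $\IC$ is mentioned. Loci are sets of
closed points. We use right $\cD$-modules and put $F^p=F_{-p}$. Filtered
complexes are considered up to \emph{graded quasi-isomorphisms}, that is, maps
inducing quasi-isomorphisms on every $\Gr_F^p$.

We write $\DD$ for Grothendieck duality and $\bD$ for duality of Hodge modules.
For a closed embedding $\kappa\colon Z'\to Z$, put
$\kappa^!_\cO=R\sHom_{\cO_Z}(\cO_{Z'},-)$. The stalk $M_x$ is a complex of
mixed Hodge structures. Nearby cycles $\psi_t$ are unshifted, $\psi_{t,1}$ is
their unipotent part, and $\phi_tM=\cone(M|_{t=0}\to\psi_tM)$. We use the
formalism of \cite{MHP,MHM} freely.

\section{Relative de Rham complexes by linearization}

\subsection{Differential complexes}\label{sec-lin}
Let $R\to\cO_X$ be a surjection of sheaves of commutative $\CC$-algebras, with
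kernel $J$. We need $R=\cO_X$, and $R=\iota^{-1}\cO_Z$ for a closed embedding
$\iota\colon X\to Z$. We consider $R$-modules $L$ with an exhaustive decreasing
filtration such that $F^pL=0$ for $p\gg0$ and $JF^pL\subseteq F^{p+1}L$.

Put ${\rm ad}(a)u=au-ua$. As in \cite[1.1]{MHC}, a $\CC$-linear map
$u\colon L\to L'$ is a \emph{filtered differential operator} if
${\rm ad}(a_1)\cdots{\rm ad}(a_q)u$ sends $F^pL$ into $F^{p+q}L'$ for all $p$,
all $q\ge0$ and all $a_i\in R$. A \emph{differential complex} is a bounded
complex whose differentials are such operators.

Let $P\to\cO_X$ be a morphism of sheaves of $\CC$-algebras. Assume that each
stalk $P_x$ is a polynomial algebra, in any number of variables, or a local
ring of a smooth variety. Assume also that $P_x\to\cO_{X,x}$ lifts to an algebra
map $\sigma\colon P_x\to R_x$. Put
\[
E=\cO_X\otimes_P\Omega^1_P,\qquad I=\ker(R\otimes_\CC P\to\cO_X),
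\]
and filter $L\otimes P=L\otimes_\CC P$ by
\begin{equation}\label{eq-F}
F^p(L\otimes P)=\sum_{j\ge0}I^j\,(F^{p-j}L\otimes P).
\end{equation}
Then $\Gr^p_F(L\otimes P)$ is an $\cO_X$-module. Let $\Fil_n$ be the image in
it of the terms with $j\le n$.

\begin{lem}\label{lem-lin}
\leavevmode
\begin{enumerate}
\item At $x$, one may replace $I$ in \eqref{eq-F} by the ideal $I_\sigma$
generated by the elements $\delta(a)=1\otimes a-\sigma(a)\otimes1$. The rule
$\ell\otimes da_1\cdots da_j\mapsto\delta(a_1)\cdots\delta(a_j)(\ell\otimes1)$
gives an isomorphism of stalks
\[
\bigoplus_{j\ge0}\Gr_F^{p-j}L\otimes\Sym^jE\xrightarrow{\ \sim\ }\Gr_F^p(L\otimes P).
\]
Independently of $\sigma$, we have
$\Fil_n/\Fil_{n-1}=\Gr_F^{p-n}L\otimes\Sym^nE$ as sheaves.
\item If $u$ is a filtered differential operator, then $u\otimes1$ is filtered.
The induced map on $\Gr^p_F$ is $\cO_X$-linear, preserves $\Fil$, and equals
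$\Gr_Fu\otimes1$ on $\Fil_n/\Fil_{n-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The ideal $I$ is generated by $I_\sigma$ and $J$, and $J$ raises $F$ by one. So
$I$ and $I_\sigma$ define the same $F$ and the same $\Fil$. Let $I_\Delta$ be
the diagonal ideal of $P_x\otimes P_x$. The modules
$I_\Delta^j/I_\Delta^{j+1}=\Sym^j\Omega^1_{P_x}$ are free, so we can choose
left $P_x$-linear splittings
$I^j_\Delta=\Sym^j\Omega^1_{P_x}\oplus I_\Delta^{j+1}$. If the filtration of
$L$ is finite, then for $n\gg0$ the stalk of \eqref{eq-F} is
\[
\Big(\bigoplus_{j<n}F^{p-j}L_x\otimes_{P_x}\Sym^j\Omega^1_{P_x}\Big)
\oplus\big(L_x\otimes_{P_x}I^n_\Delta\big).
\]
This gives the isomorphism. In general, write $L$ as the union of its
submodules $F^qL$. The last identification in (1) is induced by multiplication,
since $E=I/(I^2+J\otimes P)$.

For (2), we have
$[u\otimes1,\delta(a)]={\rm ad}(\sigma a)u\otimes1$, and hence
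\begin{equation}\label{eq-Leibniz}
(u\otimes1)\prod_{i=1}^j\delta(a_i)=\sum_{S\subseteq\{1,\dots,j\}}
\Big(\prod_{i\notin S}\delta(a_i)\Big)
\Big(\prod_{i\in S}{\rm ad}(\sigma a_i)\,u\otimes1\Big).
\end{equation}
This proves everything except linearity. For that, apply what we have shown to
${\rm ad}(a)u$, which is a filtered differential operator raising $F$ by one.
\end{proof}

Consequently, $K\mapsto K\otimes P$ preserves graded quasi-isomorphisms of
differential complexes, and it is functorial in $P$. By (1), the filtration
\eqref{eq-F} does not change if we restrict scalars along a map $R'\to R$ over
$\cO_X$, where $R'$ satisfies the same assumptions.

\subsection{Hodge module coefficients}
We recall the co-\v Cech construction of \cite[1.3]{MHC}. Choose a finite open
cover $(U_a)$ of $X$. For each nonempty set $\tau$ of indices, choose a closed
embedding of $U_\tau=\bigcap_{a\in\tau}U_a$ into a smooth variety $Z_\tau$,
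with compatible maps $Z_\tau\to Z_{\tau'}$ for $\tau'\subseteq\tau$. The basic
example is $Z_\tau=\prod_{a\in\tau}Z_a$.

A bounded complex of filtered $\cD$-modules on $X$, in Saito's sense, gives
complexes $\cM_\tau$ on $Z_\tau$ whose graded pieces are killed by the ideal of
$U_\tau$. Thus $K_\tau=\DR_{Z_\tau}(\cM_\tau)$ is a differential complex on
$U_\tau$. There are $\cO_{Z_{\tau'}}$-linear graded quasi-isomorphisms
$K_\tau\to K_{\tau'}|_{U_\tau}$. If $j_\tau$ is the inclusion of $U_\tau$, then
$\Gr^F\DR_X$ is by definition the associated graded of
$K=\Tot_\tau j_{\tau!}K_\tau$.

Let $P_\bullet$ be the inverse image on $X$ of the standard simplicial
resolution of $\cO_B$ by polynomial $\CC$-algebras \cite{Ill}. Lifts $\sigma$
exist for each $P_n$. The simplicial module
$E_\bullet=\cO_X\otimes_{P_\bullet}\Omega^1_{P_\bullet}$ is termwise flat, and
$\bigwedge^jE_\bullet$ represents $Lf^*\LL^j_B$. By the remarks after
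Lemma~\ref{lem-lin}, the transition maps
$K_\tau\otimes P_n\to K_{\tau'}\otimes P_n$ are filtered.

\begin{defi}\label{def-rel}
For $M\in D^b\MHM(X)$, apply the above to the underlying complex of filtered
$\cD$-modules, and set
\[
\uO^\bullet_{X/B}(M)=\Tot_{\tau,n}\,j_{\tau!}(K_\tau\otimes P_n),
\]
with the filtration \eqref{eq-F}. All totalizations use direct sums.
\end{defi}

By Lemma~\ref{lem-lin}, this is a functor on the filtered derived category
$D^bF(X,\cD)$. It is independent of the choices: any system of embeddings maps
to a product system, and two covers can be compared with their union. It
commutes with restriction to open subsets.

By \cite[Thm.~0.2]{MHC}, the object of $D^bF(X,\cD)$ underlying $\Q_X^H$ is
induced from the Du Bois complex \cite{DB}. That is, it is isomorphic to the
system $\uO_X^\bullet\otimes_{\cO_{Z_\tau}}\cD_{Z_\tau}$. The augmentations
$\DR_{Z_\tau}(\uO_X^\bullet\otimes\cD_{Z_\tau})\to\uO^\bullet_X|_{U_\tau}$ are
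compatible filtered differential operators and graded quasi-isomorphisms.
Therefore, with $R=\cO_X$,
\begin{equation}\label{eq-DB}
\uO^\bullet_{X/B}\simeq\Tot_n(\uO_X^\bullet\otimes P_n).
\end{equation}

\subsection{Smooth bases}\label{sec-smooth}
Let $B$ be smooth, and use embeddings $Z_\tau=B\times Y_\tau$ over $B$. Then
$P=f^{-1}\cO_B$ has compatible global lifts $\sigma$, and $E=f^*\Omega_B^1$.
The augmentation $\Sym^nE_\bullet\to\Sym^nE$ is a quasi-isomorphism for every
$n$. Using $\Fil$, we see that $P_\bullet$ may be replaced by $P$ in
Definition~\ref{def-rel} and in \eqref{eq-DB}.

Let $\Lambda=\bigwedge^*E$. For a graded $\Lambda$-module $\fF=(\fF^q)_q$ in
complexes of $\cO_X$-modules, put
\[
\Kos^p(\fF)=\Tot\big[\cdots\to\fF^{p-2}\otimes\Sym^2E\to\fF^{p-1}\otimes E\to\fF^p\big],
\]
with $\fF^p$ in column $0$. This functor commutes with cones. If
$\fF^q=A\otimes\bigwedge^{q-i}E$ is induced from a complex $A$ in degree $i$,
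then $\Kos^p(\fF)$ equals $A$ for $p=i$ and is acyclic otherwise, by exactness
of the Koszul complex.

The differential of $K$ has order at most one over $\cO_B$, with
$[d,a]=da\wedge{}$. The same holds for the model of $\uO_X^\bullet$ given by a
hyperresolution. For either complex, \eqref{eq-Leibniz} gives, up to signs,
\begin{equation}\label{eq-Kos}
\uO^p_{X/B}(M)\simeq\Kos^p(\fF),\qquad \fF^q=\Gr^q_FK[q].
\end{equation}
If $B'$ is smooth and ${\rm pr}\colon B'\times X\to X$ is the projection, the
de Rham complex of ${\rm pr}^*M$ is $\Omega^\bullet_{B'}\boxtimes K$. The
computation for induced modules then gives
\begin{equation}\label{eq-Kun}
\uO^p_{B'\times X/B'\times B}({\rm pr}^*M)\simeq{\rm pr}^*\uO^p_{X/B}(M).
\end{equation}

\begin{prop}\label{prop-dual}
Let $\iota\colon X\hookrightarrow Z=B\times Y$ be a smooth factorization, and
let $(\cN,F)$ underlie $\bD\iota_*M$. Naturally in $M$, there are isomorphisms
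in $D^b_{\rm coh}(\cO_X)$
\[
\DD_X\big(\uO^p_{X/B}(M)[-p]\big)\simeq\Gr^F_p\DR_{Z/B}(\cN).
\]
\end{prop}

\begin{proof}
Let $\cA=\Sym(\cT_Z|_X)$, with quotient $\cA_B=\Sym E^\vee$. Let $\cG$ be the
associated graded of the filtered complex underlying $\iota_*M$. It is a
complex of graded $\cA$-modules. The graded module of a mixed Hodge module is
Cohen--Macaulay over $\Sym\cT_Z$, and filtered duality induces coherent duality
on it \cite[2.4.3, 5.1.13]{MHP}. Apply this to each term of the complex, and use
coherent duality for $X\subseteq Z$. Up to the sign involution of $\cA$, we get
\[
\Gr^F\cN\simeq R\sHom_\cA(\cG,\omega_X^\bullet\otimes\cA).
\]
The module $\cA_B$ is perfect over $\cA$. It is the graded dual of $\Sym E$, on
which $\cA$ acts by differentiation. Hence
\[
\Gr^F\DR_{Z/B}(\cN)\simeq\Gr^F\cN\otimes^L_\cA\cA_B
\simeq R\sHom_\cA(\cG,\omega^\bullet_X\otimes\cA_B)
\simeq\DD_X(\cG\otimes_\cA^L\Sym E),
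\]
where $\DD_X$ is applied in each graded degree. The Koszul resolution of the
diagonal of $\cA$ represents the last tensor product by
$\cG\otimes\bigwedge^*\cT_Z\otimes\Sym E$. By \eqref{eq-Kos}, its part of
degree $-p$ is $\uO^p_{X/B}(M)[-p]$.
\end{proof}

\section{The filtration of the absolute complex}

Let $K$ and $P$ be as in Section~\ref{sec-lin}. On the total complex
$K\otimes_\CC\Omega^\bullet_P$, define
\[
F^p=\bigoplus_kF^{p-k}(K\otimes P)\otimes_P\Omega_P^k,
\qquad G_{-j}=K\otimes\Omega_P^{\ge j}.
\]
The operator $1\otimes d$ is $R$-linear and lowers the power of $I$ by at most
one. So these are filtrations by subcomplexes, and the differential of
$\Gr_F^p$ is $\cO_X$-linear. By construction,
\begin{equation}\label{eq-GrG}
\Gr^G_{-j}\Gr_F^p(K\otimes\Omega_P^\bullet)
=\Gr_F^{p-j}(K\otimes P)\otimes_{\cO_X}\textstyle\bigwedge^jE\,[-j].
\end{equation}

\begin{lem}\label{lem-Poincare}
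The inclusion $K\to K\otimes\Omega^\bullet_P$ is a graded quasi-isomorphism. If
$\Gr^q_FK$ is acyclic for all $q\le p-j$, then so is
$G_{-j}\Gr_F^p(K\otimes\Omega_P^\bullet)$.
\end{lem}

\begin{proof}
The subcomplexes $\sum_{i+k\le n}\Fil_i\otimes\bigwedge^kE$, for $n\ge0$, form
an exhaustive increasing filtration of $\Gr_F^p(K\otimes\Omega_P^\bullet)$. By
Lemma~\ref{lem-lin}, the $n$th quotient is the tensor product of
$\Gr_F^{p-n}K$ with
\[
\Sym^nE\to\Sym^{n-1}E\otimes E\to\cdots\to\textstyle\bigwedge^nE .
\]
This is the degree $n$ part of a polynomial de Rham complex. In characteristic
zero it is contractible for $n>0$, and the term $n=0$ gives $\Gr^p_FK$. On
$G_{-j}$ only the terms with $n\ge j$ occur. Each of them is the tensor product
of $\Gr^{p-n}_FK$ with a bounded complex of flat modules, which proves the
second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We have $\uO^q_X(M)=0$ for $q\ll0$. The quotients of $\Fil$ on
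$\uO^p_{X/B}(M)$ are $\uO^{p-n}_X(M)\otimes^L\Sym^nE_\bullet[n]$. They lie in
$D^-_{\rm coh}(\cO_X)$ and vanish for $n\gg0$. So $\uO^p_{X/B}(M)$ lies in
$D^-_{\rm coh}(\cO_X)$, and it is bounded when $B$ is smooth.

(1) By Lemma~\ref{lem-Poincare}, the complex
\[
\Gr_F^p\Tot_{\tau,n}\,j_{\tau!}(K_\tau\otimes\Omega^\bullet_{P_n})[p]
\]
represents $\uO_X^p(M)$, and its subcomplex $G_{-j}$ is acyclic for $j\gg0$.
Formula \eqref{eq-GrG} and the Eilenberg--Zilber theorem identify $\Gr^G_{-j}$
with $\uO^{p-j}_{X/B}(M)\otimes^LLf^*\LL_B^j$. Each step is functorial in the
complex representing $M$ and respects quasi-isomorphisms.

(2) Use \eqref{eq-DB}. On compatible hyperresolutions, pullback of forms is
a filtered $\cO_X$-linear map of complexes
$\uO_X^\bullet\to g_*\uO^\bullet_{X'}$. The standard resolution is functorial,
so there is also a map $P_\bullet\to g_*P'_\bullet$. Together they give
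\[
\uO_X^\bullet\otimes\Omega^\bullet_{P_\bullet}\to
g_*(\uO^\bullet_{X'}\otimes\Omega^\bullet_{P'_\bullet}).
\]
This map preserves $G$, and it preserves $F$ because $I$ maps to the
corresponding ideal on $X'$. It is compatible with composition. Compose with
$g_*\to Rg_*$. The relative pullback is the induced map on $\Gr_0^G$.

(3) We may take $P=f^{-1}\cO_B$. Then $G_{-\dim B-1}=0$, and the connection is
$1\otimes d$. If $f$ is smooth, the map
$\Omega_X^\bullet\otimes P\to\Omega^\bullet_{X/B}$,
$\omega\otimes a\mapsto a\omega$, is a filtered map of complexes. It is a graded
quasi-isomorphism by \eqref{eq-Kos}, because locally
$\Omega_X^*\cong\Omega^*_{X/B}\otimes\Lambda$ is a sum of induced modules.
\end{proof}

\section{Restriction to fibers}

In this section $B$ is smooth, and $M\in D^b\MHM(X)$ and $m\in\Z$ are fixed.

\subsection{The base-change morphism}
Let $B'\subseteq B$ be smooth and closed, with preimage $i\colon X'\to X$, and
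put $M'=i^*M$. The unit $M\to i_*M'$ and the map $\cO_B\to\cO_{B'}$ give
\begin{equation}\label{eq-beta}
\uO^p_{X/B}(M)\to\uO^p_{X/B}(i_*M')\simeq i_*\uO^p_{X'/B}(M')
\to i_*\uO^p_{X'/B'}(M').
\end{equation}
We define $\beta^p_{B'}$ by adjunction. For an arbitrary morphism $B'\to B$ of
smooth varieties, apply this to its graph in $B'\times B$ and to the family
$B'\times X\to B'\times B$, and use \eqref{eq-Kun}.

Say that $B'\subseteq B$ is \emph{good} at $x\in X'$ if $\beta^p_{B'}$ is a
quasi-isomorphism at $x$ for all $p\le m$. The cones of these maps have bounded
coherent cohomology and vanish for $p\ll0$. So, for fixed $B'$, goodness is an
open condition on $X'$.

Goodness can be checked on an affine open subset of $X$, so we may choose a
smooth factorization $X\subseteq Z=B\times Y$. Let
$\kappa\colon Z'=B'\times Y\to Z$ be the inclusion. Let $\cN$ on $Z$ and $\cN'$
on $Z'$ underlie $\bD M$ and $\bD M'=\kappa^!\bD M$. The composite of
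$\cN'\subseteq\kappa_+\cN'$ with the counit $\kappa_+\cN'\to\cN$ gives, by
adjunction, maps
\[
\eta_p\colon F_p\cN'\to\kappa_\cO^!F_p\cN .
\]
They are compatible with composition of embeddings, as in
\cite[Lem.~4.1]{Dir}.

\begin{lem}\label{lem-eta}
The subvariety $B'$ is good at $x$ if and only if $\eta_p$ is a
quasi-isomorphism at $x$ for all $p\le m$. Every $\eta_p$ is injective on
cohomology sheaves.
\end{lem}

\begin{proof}
Dualize \eqref{eq-beta} using Proposition~\ref{prop-dual}. By naturality, the
first arrow becomes the map induced by the counit. In the notation of that
proposition, with primes for $X'\subseteq Z'$, the last arrow is
$\cG'\otimes^L_{\cA'}\Sym E\to\cG'\otimes^L_{\cA'}\Sym E'$. Its dual is
$\Gr^F\cN'\otimes^L_{\cA'}\cA_{B'}\to\Gr^F\cN'\otimes^L_{\cA'}\cA_B$, which is
induced by $\cN'\subseteq\kappa_+\cN'$. So, up to shift, the dual of
$\beta^p_{B'}$ is the map
\[
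\gamma_p\colon\Gr^F_p\DR_{Z'/B'}(\cN')\to\kappa^!_\cO\Gr^F_p\DR_{Z/B}(\cN)
\]
induced by $\eta$. Its cone has a finite filtration with quotients
$\cone(\Gr^F_{p-a}\eta)\otimes\bigwedge^a\cT_Y[a]$, $a\ge0$. All these objects
vanish for $p\ll0$, and the first claim follows by induction on $p$.

The composite of $\eta_p$ with $\kappa^!_\cO F_p\cN\to\kappa^!_\cO\cN$ factors
as $F_p\cN'\to\cN'\to\kappa^!_\cO\cN$. The first map is injective on cohomology
because complexes of mixed Hodge modules are strict. The second is the usual
isomorphism describing the inverse image of a right $\cD$-module.
\end{proof}

The proof also shows that $\beta^p_{\{b\}}$ is the morphism of
\cite[Prop.~4.3]{Dir} whenever the latter is defined.

\begin{lem}\label{lem-ascent}
Let $B''\subseteq B'\subseteq B$ be smooth and closed, and let $f(x)\in B''$.
Then $B''\subseteq B$ is good at $x$ if and only if both $B'\subseteq B$ and
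$B''\subseteq B'$ are good at $x$, the latter with respect to $M'$.
\end{lem}

\begin{proof}
By compatibility with composition, it is enough to show that goodness of
$B''\subseteq B$ implies goodness of $B'\subseteq B$. Inserting a flag, we may
assume that $B''=\{t=0\}$ is a divisor in $B'$.

Fix $p\le m$, and write $A_1\to A_2$ for the stalk at $x$ of the map $\eta_p$
attached to $B'\subseteq B$. The map attached to $B''\subseteq B$ is a
quasi-isomorphism, and it factors through
$[A_1\xrightarrow{t}A_1]\to[A_2\xrightarrow{t}A_2]$. So the latter is
surjective on cohomology. Consider, for $e=1,2$, the exact sequences
\[
0\to H^{\ell}(A_e)/tH^\ell(A_e)\to H^{\ell+1}[A_e\xrightarrow{t}A_e]
\to\ker\big(t\mid H^{\ell+1}(A_e)\big)\to0 .
\]
The map between the middle terms is surjective, and the map between the right
terms is injective by Lemma~\ref{lem-eta}. Hence the map between the left terms
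is surjective. By Nakayama's lemma, $H^\ell(A_1)\to H^\ell(A_2)$ is
surjective. It is also injective, again by Lemma~\ref{lem-eta}.
\end{proof}

\subsection{A criterion by vanishing cycles}
Call $A\in D^b\MHM(X)$ \emph{$m$-trivial} if $\Gr_F^pH^*(A_x)=0$ for all $x$
and all $p\le m$. Call a morphism an \emph{$m$-isomorphism} if its cone is
$m$-trivial. Equivalently, it induces isomorphisms on $\Gr_F^pH^*$ of all
stalks for $p\le m$.

\begin{lem}\label{lem-trivial}
On a smooth variety $Z$, an object $A$ is $m$-trivial if and only if $F_m$
vanishes on every $\cH^\ell\bD A$. For every morphism $g$ of varieties, $g_!$
preserves $m$-triviality.
\end{lem}

\begin{proof}
The condition at $x$ says that $F_m$ vanishes on the cohomology of
$\bD(A_x)=\kappa_x^!\bD A$, where $\kappa_x$ is the inclusion of $x$. If $F_m$
vanishes on all $\cH^\ell\bD A$, this follows from the injectivity in
Lemma~\ref{lem-eta}.

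Conversely, let $A$ be $m$-trivial, and assume that $Z$ is affine. Stratify $Z$
by smooth subvarieties $u\colon W\to Z$ on which the cohomology of $A$ consists
of variations of mixed Hodge structure. We may take each $W$ closed in a
principal open set $\{h\ne0\}$. Then $F_m$ vanishes on the cohomology of
$\bD u^*A$, as one sees on fibers. The exact functor $u_*$ preserves this
vanishing. This is clear for the closed embedding, and it holds for the open
one because $h$ acts injectively on the direct image. Finally, $\bD A$ is a
successive extension of the objects $u_*\bD u^*A$.

For the last claim, base change reduces us to cohomology with compact support.
By stratifying and extending by zero, we may assume that the source is
$\bP^n$. There $F_m\DR(\bD A)$ is acyclic, so $F_mH^*(\bP^n,\bD A)=0$.
\end{proof}

Let $V$ be the decreasing Kashiwara--Malgrange filtration along a smooth
divisor $\{t=0\}$, indexed so that $\kappa^!$ is computed by
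$t\colon\Gr_V^0\to\Gr_V^1$ \cite[2.24]{MHM}. The functors $F_p$ and
$F_pV^\alpha$ are exact on mixed Hodge modules, and by \cite[3.2.1]{MHP},
\begin{equation}\label{eq-V}
t\colon F_pV^{>0}\xrightarrow{\sim}F_pV^{>1},\qquad
\partial_t\colon F_{p-1}\Gr_V^{\alpha+1}\xrightarrow{\sim}F_p\Gr_V^{\alpha}
\quad(\alpha<0).
\end{equation}

\begin{prop}\label{prop-div}
Let $B'=\{t=0\}$ be a smooth divisor in $B$, and let $x\in X'$. The following
are equivalent.
\begin{enumerate}
\item $B'$ is good at $x$.
\item $F_m\cH^\ell\cN\subseteq V^1\cH^\ell\cN$ at $x$, for all $\ell$.
\item $\phi_tM$ is $m$-trivial on a Zariski neighborhood of $x$ in $X'$.
\end{enumerate}
\end{prop}

\begin{proof}
As in \cite[proof of Prop.~4.4]{Dir}, the map $\eta_p$ is identified with the
inclusion
\[
[F_pV^0\cN\xrightarrow{t}F_pV^1\cN]\longrightarrow[F_p\cN\xrightarrow{t}F_p\cN].
\]
Indeed, the source computes $F_p\kappa^!\cN$ by \eqref{eq-V}, so it is unchanged
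when $\cN$ is replaced by $\kappa_+\cN'$ via the counit. For $\kappa_+\cN'$ we
have $V^0=\cN'$ and $V^1=0$, and the identification is clear.

By exactness, (1) therefore says that
\[
t\colon F_p\cH/F_pV^0\cH\to F_p\cH/F_pV^1\cH
\]
is bijective at $x$ for all $p\le m$ and all $\cH=\cH^\ell\cN$. If this map is
surjective, its target vanishes at $x$ by Nakayama's lemma. If (2) holds, its
source and target both vanish. Thus (1) and (2) are equivalent.

Condition (2) means that $F_m\Gr_V^\alpha\cH=0$ at $x$ for all $\alpha<1$. By
\eqref{eq-V}, it is enough to require this for $0\le\alpha<1$. Up to shifts,
$\phi_t=\phi_{t,1}\oplus\psi_{t,\ne1}$, and we have
$\bD\phi_{t,1}=\phi_{t,1}\bD$ and $\bD\psi_t=\psi_t\bD(-1)$ \cite[2.6]{MHM}.
The Tate twist cancels the shift of $F$ in the definition of $\psi_t$. So, up
to a cohomological shift, $\bD\phi_tM$ has underlying filtered complex
$\bigoplus_{0\le\alpha<1}(\Gr_V^\alpha\cN,F)$. Lemma~\ref{lem-trivial} and the
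coherence of $F_m$ now show that (2) and (3) are equivalent.
\end{proof}

\begin{cor}\label{cor-flag}
Let $t_1,\dots,t_r$ be any system of coordinates centered at $f(x)$, and put
$B_j=\{t_1=\dots=t_j=0\}$. Then $x\notin\Sigma_m$ if and only if
$\phi_{t_j}(M_{B_{j-1}})$ is $m$-trivial near $x$ for $1\le j\le r$. In
particular, $\Sigma_m$ misses the preimage of a dense open subset of $B$.
\end{cor}

\begin{proof}
Combine Lemma~\ref{lem-ascent} and Proposition~\ref{prop-div}. For the last
claim, choose a Whitney stratification adapted to $M$. Over a dense open subset
of $B$, all strata are smooth over $B$. There each $t_j$ is a stratified
submersion on $X_{B_{j-1}}$, so its vanishing cycles are zero.
\end{proof}

\subsection{Openness}

\begin{prop}\label{prop-open}
Let $B'\to B$ be a morphism of smooth varieties, and let $\Sigma'_m$ be the
locus attached to $X_{B'}\to B'$ and $M_{B'}$. Let $x'\in X_{B'}$ lie over
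$x\in X$. Then $x\notin\Sigma_m$ if and only if $x'\notin\Sigma_m'$ and
$\beta^p_{B'}$ is a quasi-isomorphism at $x'$ for all $p\le m$. Moreover,
$\Sigma_m$ is Zariski closed.
\end{prop}

\begin{proof}
Write $x'=(b',x)$ and $b=f(x)$, and consider the family
$B'\times X\to B'\times B$. The vanishing cycles of ${\rm pr}^*M$ along
coordinates of $B'$ are zero, so $\{b'\}\times B$ is good. By
Lemma~\ref{lem-ascent}, $x\notin\Sigma_m$ if and only if
$\{(b',b)\}\subseteq B'\times B$ is good at $x'$. A second application of the
lemma, with the graph as intermediate subvariety, gives the first claim.

Suppose that $x\in\overline{\Sigma_m}\smallsetminus\Sigma_m$. Let $T$ be an
irreducible component of $\overline{\Sigma_m}$ through $x$, so that
$T\cap\Sigma_m$ is dense in $T$. Let $B'$ be a resolution of
$\overline{f(T)}$. The locus in $X_{B'}$ where some $\beta^p_{B'}$ with $p\le m$
is not a quasi-isomorphism is closed. Its image $T_1\subseteq X$ is closed by
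properness, and $x\notin T_1$ by the first claim.

By Corollary~\ref{cor-flag}, $\Sigma'_m$ misses the preimage of a dense open
subset of $B'$. The image of that subset contains a dense open subset $O$ of
$\overline{f(T)}$. By the first claim,
$(T\cap f^{-1}(O))\smallsetminus T_1$ misses $\Sigma_m$. This set is open in $T$
and nonempty, a contradiction.
\end{proof}

\subsection{Testing on curves}
The remaining step is to control vanishing cycles along a divisor of $B$ by
vanishing cycles along curves. We first restate the problem in a form that is
compatible with proper direct images. For an open embedding $j\colon U\to B$
and $A\in D^b\MHM(U)$, adjunction gives a map, natural in $A$,
\[
\theta(j,A)\colon M\otimes f^*j_*A\to j_*(M_U\otimes f^*A).
\]
Here and below, base changes of a map are denoted by the same letter.

\begin{lem}\label{lem-Wang}
Let $t\colon B\to\bA^1$ be smooth, let $U=\{t\ne0\}$, and let $t(f(x))=0$. Then
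$\theta(j,\Q^H_U)_x$ is an $m$-isomorphism if and only if
$M_x\to(\psi_{t,1}M)_x$ is one.
\end{lem}

\begin{proof}
Put $\Psi^\ell=H^\ell(\psi_{t,1}M)_x$. The Wang sequence
\[
\cdots\to\Psi^{\ell-1}(-1)\to H^\ell(j_*M_U)_x\to\Psi^\ell
\xrightarrow{N}\Psi^\ell(-1)\to\cdots
\]
is an exact sequence of mixed Hodge structures \cite[2.24]{MHM}. The stalk of
$j_*\Q_U^H$ is $\Q\oplus\Q(-1)[-1]$. So the source of $\theta$ lies in a sequence
of the same shape, with $H^\ell(M_x)$ in place of $\Psi^\ell$ and with $N=0$.
Specialization and $\theta$ map this sequence to the Wang sequence, up to sign;
on $H^{\ell-1}(M_x)(-1)$ both composites are cup product with the class of
$dt/t$. Apply $\Gr_F^p$, and note that
$\Gr_F^p(\Psi^\ell(-1))=\Gr_F^{p-1}\Psi^\ell$. Both implications follow from the
five lemma, by induction on $p$.
\end{proof}

The next lemma is the form of Sabbah's construction \cite{Sab} that we need.
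Let $Y=\bA^d$. For $y\in Y$, put $\rho=|{\,\cdot\,}-y|^2$ and
$Y_\epsilon=\{\rho\le\epsilon\}$.

\begin{lem}\label{lem-fib}
Let $W$ be a dense open subset of an integral variety $\overline W$, and let
$\cF$ be a constructible complex on $W\times Y$. We can shrink $W$, and then
replace $\overline W$ by a projective modification that is an isomorphism over
$W$, so that the following hold.
\begin{enumerate}
\item $\overline W$ is smooth, and $D=\overline W\smallsetminus W$ is a simple
normal crossing divisor.
\item Given $(w,y)\in\overline W\times Y$, let $\cQ_\epsilon$ be the derived direct
image on $W$ of $\cF|_{W\times Y_\epsilon}$. For all sufficiently small
$\epsilon\ge\epsilon'>0$, there is an analytic neighborhood $\Delta$ of $w$ such
that, on $\Delta\cap W$, the cohomology sheaves of $\cQ_\epsilon$ are local
systems of finite rank and $\cQ_\epsilon\to\cQ_{\epsilon'}$ is an isomorphism.
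\end{enumerate}
\end{lem}

\begin{proof}
Choose an algebraic Whitney stratification adapted to $\cF$. Shrink $W$ so that
it is smooth and all strata are smooth over it. Let
$\Xi^\circ\subseteq W\times T^*Y$ be the union of the relative conormal bundles
of the strata. It is closed by Whitney's condition (a). After shrinking $W$
again, it is flat over $W$. By flattening \cite{RG} and resolution of
singularities, we can arrange that (1) holds and that the closure
$\Xi\subseteq\overline W\times T^*Y$ of $\Xi^\circ$ is flat over $\overline W$.

We claim that each fiber $\Xi_w$, a closed conic subset of $T^*Y$, is
isotropic. Take a smooth curve $C\to\overline W$ through $w$ whose generic point
maps to $W$, with local parameter $s$ at a point over $w$. By flatness, all
components of $\Xi_C$ dominate $C$. The Liouville form $\lambda$ vanishes on the
general fiber. So $\lambda\wedge ds=0$ on a resolution of $(\Xi_C)_{\rm red}$.
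Near a general point of a component of $\{s=0\}$ in this resolution, we have
$s=z^e$ for an analytic coordinate $z$. Hence $\lambda\wedge dz=0$, and
$\lambda$ vanishes on that component. These components cover $\Xi_w$, which
proves the claim.

By the microlocal Bertini--Sard theorem \cite[Prop.~8.3.12]{KS}, the values of
$\rho$ at points where $d\rho\in\Xi_w$ form a discrete set. So for small
$\epsilon$, the graph of $d\rho$ over the compact shell
$\{\epsilon'\le\rho\le\epsilon\}$ misses $\Xi_w$. It then misses $\Xi_v$ for all
$v$ in a neighborhood $\Delta$ of $w$. This means that, over $\Delta\cap W$,
the map $({\rm pr}_W,\rho)$ is a stratified submersion along the shell. Thom's
first isotopy lemma gives (2).
\end{proof}

\begin{prop}\label{prop-curve}
If $\Phi_m=\emptyset$, then $\phi_tM$ is $m$-trivial for every smooth function
$t\colon B\to\bA^1$.
\end{prop}

\begin{proof}
The hypothesis is preserved by any base change to a smooth variety. The
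conclusion is local, so we may take $B$ affine and, after pushing $M$ forward,
$X=B\times Y$ with $Y=\bA^d$.

\emph{Step 1: reduction to $\theta$.} The base change $t=s^e$ gives a smooth
base on which $s$ is a smooth function. It does not change the nearby cycles,
as mixed Hodge modules, or the specialization map, and it replaces the
monodromy by its $e$th power. So we may assume $\psi_tM=\psi_{t,1}M$. Let
$j\colon U=\{t\ne0\}\to B$. By Lemma~\ref{lem-Wang}, we must show that
$\theta(j,\Q_U^H)$ is an $m$-isomorphism. We prove that $\theta(j,u_!\Q^H_W)$ is
one for every reduced locally closed $u\colon W\to U$, by induction on $\dim W$.

\emph{Step 2: reduction to normal crossings.} By induction and the five lemma,
we may replace $W$ by a dense open subset and assume that it is irreducible.
Apply Lemma~\ref{lem-fib} to $M_W$ and to the closure of $W$ in $B$. We get a
projective morphism $\pi\colon\overline W\to B$ and open embeddings
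\[
W\xrightarrow{j_1}\pi^{-1}(U)\xrightarrow{j_2}\overline W .
\]
The complement $D_2$ of $\pi^{-1}(U)$ is a union of components of $D$. By proper
base change and the projection formula,
$\theta(j,u_!\Q_W^H)=\pi_*\theta(j_2,j_{1!}\Q^H_W)$. By
Lemma~\ref{lem-trivial}, it suffices to show that $\theta(j_2,j_{1!}\Q^H_W)$ is
an $m$-isomorphism at each point $(w,y)$. This is clear if $w\notin D_2$.

Let $\cQ$ be the germ at $w$ of the complexes $\cQ_\epsilon$. The sets
$\Delta\times Y_\epsilon$ form a neighborhood basis of $(w,y)$, and
$Y_\epsilon$ is compact. So for any local system $\cL$ on $W$,
\begin{equation}\label{eq-stalk}
\big(j_{2*}j_{1!}(M_W\otimes f^*\cL)\big)_{(w,y)}
=\big(j_{2*}j_{1!}(\cQ\otimes\cL)\big)_w
\end{equation}
as complexes of vector spaces. The same formula holds, compatibly, after
restriction to a curve through $w$.

Suppose that $w$ lies on a component of $D$ not contained in $D_2$. Then
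\eqref{eq-stalk} and $(j_{2*}j_{1!}\Q)_w$ both vanish. Indeed, in the direction
normal to that component we are taking the cohomology of a disc with
coefficients in a local system on the punctured disc, extended by zero. So we
may assume that $j_1$ is the identity near $w$.

\emph{Step 3: logarithmic local systems.} Choose algebraic coordinates $z_i$
centered at $w$ with $D=\{z_1\cdots z_k=0\}$, and work in a Zariski neighborhood
of $w$. Let $C$ be the smooth curve
$\{z_1=\dots=z_k,\ z_i=0\text{ for }i>k\}$.

On $\mathbf G_m$, let ${\rm Log}_n$ be the $n$th symmetric power of the Kummer
extension of $\Q(-1)$ by $\Q$. It is an admissible variation of mixed Hodge
structure, and its monodromy is a single unipotent Jordan block. Its fiber at
$1$ is $\bigoplus_{a=0}^n\Q(-a)$. Put
\[
\cL_n=\bigotimes_{i=2}^k(z_i/z_1)^*{\rm Log}_n .
\]
Then $\Q=\cL_0\subseteq\cL_1\subseteq\cdots$, and $\cL_n/\Q$ is a successive
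extension of constant variations $\Q(-a)$ with $a\ge1$. On
$C\smallsetminus\{w\}$, the splitting at $1$ gives compatible retractions
$\cL_n\to\Q$.

Write $S(\cL)\to T(\cL)$ for the map induced by $\theta(j_2,\cL)$ on stalk
cohomology at $(w,y)$. Write $S_C\to T_C$ for the analogous map for the family
over $C$, with $\cL=\Q$. Restriction to $C$, followed by the retractions, gives
a commutative square of inductive systems of mixed Hodge structures:
\begin{equation}\label{eq-square}
\begin{array}{ccc}
\varinjlim S(\cL_n)&\longrightarrow&\varinjlim T(\cL_n)\\[2pt]
\downarrow&&\downarrow\\[2pt]
S_C&\longrightarrow&T_C .
\end{array}
\end{equation}

We claim that the left arrow is bijective and the right arrow is injective.
This is a topological statement. For a small polydisc $\Delta$, the arguments
of $z_1,z_2/z_1,\dots,z_k/z_1$ give a homotopy equivalence
$\Delta\cap W\simeq S^1\times(S^1)^{k-1}$, under which the punctured curve
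corresponds to $S^1\times\{1\}$. Let
$\Pi=\Q[g_2^{\pm1},\dots,g_k^{\pm1}]$ be the group algebra of
$\pi_1((S^1)^{k-1})$. Then $Q=R\Gamma(S^1,\cQ)$ is a complex of $\Pi$-modules
with finite-dimensional cohomology.

The retraction generates the $\Pi$-module $\cL_n^\vee$. It identifies this
module with $\Pi/\mathfrak a_n$, where $\mathfrak a_n$ is generated by the
elements $(g_i-1)^{n+1}$. By \eqref{eq-stalk}, the right arrow of
\eqref{eq-square} is therefore the map on cohomology induced by
\[
\varinjlim R{\rm Hom}_\Pi(\Pi/\mathfrak a_n,Q)=R\Gamma_{\mathfrak a_0}(Q)\to Q .
\]
Modules of finite length have no higher local cohomology. So this is the
inclusion of the part of $H^*(Q)$ on which all $g_i$ are unipotent. The same
computation applies to the left arrow, with $\cQ$ replaced by a constant
complex. There the $g_i$ act trivially, and the claim follows.

\emph{Step 4: induction on the Hodge degree.} Since $\Phi_m=\emptyset$,
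Lemma~\ref{lem-Wang} shows that the bottom arrow of \eqref{eq-square} is
bijective on $\Gr_F^p$ for $p\le m$. By the claim and the exactness of
$\Gr_F^p$, so is the top arrow.

For $p\ll0$, both $\Gr_F^pS(\Q)$ and $\Gr_F^pT(\Q)$ vanish. Let $p\le m$, and
suppose that $S(\Q)\to T(\Q)$ is bijective on $\Gr_F^q$ for all $q<p$. Then
$S(\Q(-a))\to T(\Q(-a))$ is bijective on $\Gr_F^p$ for $a\ge1$. Hence so is
$S(\cL_n/\Q)\to T(\cL_n/\Q)$ for each $n$. Now take the limit over $n$ of the
long exact sequences attached to $0\to\Q\to\cL_n\to\cL_n/\Q\to0$. By the five
lemma, $S(\Q)\to T(\Q)$ is bijective on $\Gr_F^p$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The last assertion is part of Proposition~\ref{prop-open}. Let
$x\notin\Sigma_m$, and let $C\to B$ be a smooth curve with a point $c$ over
$f(x)$. By the same proposition, $\{c\}\subseteq C$ is good at $(x,c)$. So
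$x\notin\Phi_m$ by Proposition~\ref{prop-div}. As $\Sigma_m$ is closed, we get
$\overline{\Phi_m}\subseteq\Sigma_m$.

For the other inclusion, replace $X$ by $X\smallsetminus\overline{\Phi_m}$, so
that $\Phi_m=\emptyset$. This remains true over each $B_j$ in
Corollary~\ref{cor-flag}. By Proposition~\ref{prop-curve}, all the complexes
$\phi_{t_j}(M_{B_{j-1}})$ are $m$-trivial. Hence $\Sigma_m=\emptyset$.
\end{proof}

\begin{rmk}
For $M=\IC^H_X[-\dim X]$, one also wants to compare with ${\rm I}\uO^p_{X_b}$.
Let $\nu\colon M_{\{b\}}\to\IC^H_{X_b}[-\dim X_b]$ be any morphism. The composite
${\rm I}\uO^p_{X/B}\otimes^L_{\cO_B}\CC(b)\to{\rm I}\uO^p_{X_b}$ is a
quasi-isomorphism at $x$ for all $p\le m$ if and only if
$x\notin\overline{\Phi_m}$ and $\nu$ is an $m$-isomorphism near $x$. Indeed, as
in Lemma~\ref{lem-eta}, the condition is that $\eta_p\circ F_p\bD\nu$ be a
quasi-isomorphism at $x$ for $p\le m$. Since $\eta_p$ is injective on
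cohomology, this holds exactly when both factors are quasi-isomorphisms.
\end{rmk}

\begin{eg}\label{eg-cone}
Take a family of plane quartics over a smooth curve $B$, with smooth total
space, in which one fiber has a single node and the others are smooth. Let
$X\to B$ be the family of affine cones, and let $M=\Q_X^H$. No fiber is Du Bois,
since $H^1(\cO(1))\ne0$ on a plane quartic. Let $\ell\subseteq X$ be the line
over the node.

The Milnor fiber at each vertex is a cone, so it is contractible. At the other
points of $\ell$, its reduced cohomology is $\Q(-1)$ in degree one. At all
remaining points $f$ is smooth. Hence $\Sigma_0=\emptyset$. For $m\ge1$, the set
$\Phi_m$ is $\ell$ minus the vertex, while $\Sigma_m=\ell$.
\end{eg}

\subsection{Proper families}

\begin{proof}[Proof of Corollary~\ref{corD}]
(1) The set $f(\Sigma_m)$ is closed, so we may assume $\Sigma_m=\emptyset$. The
derived fiber at $b$ of the perfect complex $Rf_*\uO^p_{X/B}$ is then
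$R\Gamma(X_b,\uO^p_{X_b})$. Since $B$ is reduced, it suffices to show that
\[
\dim H^q(X_b,\uO^p_{X_b})=\dim\Gr_F^pH^{p+q}(X_b,\CC)
\]
is independent of $b$. It is enough to check this along each connected smooth
curve $C\to B$. For $c\in C$, Theorem~\ref{thmC} and Lemma~\ref{lem-trivial} show
that $H^*(X_c)\to H^*(X_c,\psi_s\Q^H)$ is bijective on $\Gr_F^p$ for $p\le m$.
The target is the limit mixed Hodge structure. Its pieces $\Gr_F^p$ have the
same dimensions as those of a general fiber over $C$.

(2) The polynomial
$\chi(\uO^p_{X/B}(n)\otimes^L_{\cO_B}\CC(b))$ is independent of $b$, which gives
necessity. For sufficiency, Theorem~\ref{thmC} lets us assume that $B$ is a
curve. We have $\Sigma_{-1}=\emptyset$, because all the complexes vanish for
$p<0$. So by induction we may assume $\Sigma_{m-1}=\emptyset$.

Fix $b\in B$, with local parameter $t$, and embed $X$ in $B\times\bP^d$ near
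$b$. Base change holds at a general point of $B$, so the hypothesis implies that
the cone of $\beta^m_{\{b\}}$ has Hilbert polynomial zero. By the proof of
Lemma~\ref{lem-eta} and the induction hypothesis, its dual is a shift of the cone
of $\eta_m$.

Both $X$ and $X_b$ are local complete intersections, so their constant sheaves
are perverse up to shift. After a common shift, $\cN$ is therefore a single
module without $t$-torsion, and $\cN'$ is concentrated in degree one. The cone
of $\eta_m$ is then a shift of one coherent sheaf, the cokernel of the injection
$F_m\cH^1\cN'\to F_m\cN/tF_m\cN$. This sheaf has Hilbert polynomial zero, so it
vanishes.
\end{proof}

\section{Comparisons and a remaining question}

We use the recursive definitions of $\uO^{p,\pm}_{X/B}$ from \cite[\S3]{KN} and
\cite{Kov97}, with cones formed at the level of complexes, as in
\cite[Constr.~3.1]{Nin}. Let $K$ be the model of $\uO_X^\bullet$ given by a
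hyperresolution. Let $\fF$ be the graded $\Lambda$-module with
$\fF^q=\Gr^q_FK[q]$, as in Section~\ref{sec-smooth}.

\begin{proof}[Proof of Theorem~\ref{thmB}]
(1) Dirks defines his complexes as $\DD_X(\Gr^F_p\DR_{Z/B}(\cN))[p]$, for
$M=\Q_X^H$ and $M=\IC_X^H[-\dim X]$. Apply Proposition~\ref{prop-dual}.

(2) The right complexes are $\uO^{p,+}_{X/B}=\fF_p^p$, where the graded
$\Lambda$-modules $\fF_i$ are defined by $\fF_0=\fF$ and
\[
\fF^q_{i+1}=\cone\big(\fF_i^i\otimes\textstyle\bigwedge^{q-i}E\to\fF_i^q\big).
\]
For $i<p$, the functor $\Kos^p$ kills modules induced from degree $i$. Also,
$\fF^q_p$ is acyclic for $q<p$. We get quasi-isomorphisms
\[
\Kos^p(\fF)\longrightarrow\Kos^p(\fF_p)\longleftarrow\fF^p_p ,
\]
and \eqref{eq-Kos} finishes the proof.

(3) Kov\'acs' recursion is the dual one. After removing its auxiliary twists by
powers of $f^*\omega_B$ and reindexing, it reads $\fF_{\dim X}=\fF$,
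\[
\fF^q_{i-1}=\cone\big(\fF^q_i\to\fF_i^i\otimes\textstyle\bigwedge^{i-q}E^\vee\big)[-1],
\qquad \uO^{p,-}_{X/B}=\fF^{p+r}_{p+r}\otimes f^*\omega_B^{-1}.
\]
Consider the functor
\[
\Kos_-^q(\fF)=\Tot\big[\fF^q\to\fF^{q+1}\otimes E^\vee\to
\fF^{q+2}\otimes\Sym^2E^\vee\to\cdots\big].
\]
It kills modules coinduced from degrees $i>q$, and $\fF_q^a$ is acyclic for
$a>q$. As in (2), we obtain $\fF_q^q\simeq\Kos^q_-(\fF)$.

On the other hand, $\iota_*\Q_X^H$ is represented by $K\otimes_{\cO_Z}\cD_Z$,
where $Z=B\times Y$ \cite[Thm.~0.2]{MHC}. Its relative de Rham complex is
therefore graded quasi-isomorphic to $K\otimes_{f^{-1}\cO_B}f^{-1}\cD_B$. The
piece $\Gr^F_{-q}$ of this complex is $\Kos^q_-(\fF)[-q]$. Take $q=p+r$.
\end{proof}

Theorem~\ref{thmA} has no hypothesis on the base, but Theorem~\ref{thmC} does
not extend verbatim to singular bases. For the identity map of $B$, the sets
$\Phi_m$ are empty, whereas $\uO^0_{B/B}=\uO^0_B$ differs from $\cO_B$ unless $B$
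is Du Bois. This value of $\uO^0_{B/B}$ is forced in any theory that satisfies
Theorem~\ref{thmA}(1) and vanishes in negative degrees.

\medskip\noindent\textit{Question.}
For singular $B$, is $\overline{\Phi_m}$ the locus where base change fails if
one forms tensor products over $\bigoplus_j\uO^j_B[-j]$ in place of the derived
forms of $B$?

\end{document}
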